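\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{attempt}{Attempt}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}[1]{\tilde{O}({#1})}
\def\polylog{\operatorname{polylog}}

\title{Reaching the Square-Root Barrier for Dynamic Planar Distances\\ under Small Weight Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abboud and Dahlgaard [FOCS'16] gave a conditional lower bound of $n^{1/2-o(1)}$ per operation for exact distances in dynamic planar graphs. Under the Online Matrix--Vector (OMv) conjecture it holds on grid graphs, even if every update changes one weight by one. The best published online upper bound, also in this case, is $\Ot{n^{2/3}}$. The lower bound has been matched when the updates are known in advance or weights only decrease.

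We match it online, for increases and decreases together, when the changes are small. For $k$-outerplanar digraphs with nonnegative, polynomially bounded integer weights, we give a deterministic data structure that changes a weight by $\pm1$ and answers exact distance queries in $k^{1+o(1)}\polylog n$ worst-case time. This gives time $n^{1/2+o(1)}$ on all grid graphs, and in every planar digraph for pairs joined by a shortest path with $O(\sqrt n)$ edges. On grids we also match the update--query trade-off of the lower bound for all update times up to $\sqrt n$. A change by $\Delta$ costs $\Delta$ unit updates, and we do not settle the case of arbitrary changes.

Our main tool is a recursive method for gluing Monge matrices along a boundary that shortest paths may cross any number of times.
\end{abstract}

\section{Introduction}

A \emph{dynamic distance oracle} stores a weighted planar digraph $G$ on $n$ vertices under two operations.
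\begin{itemize}
\item An \emph{update} changes the weight of one edge.
\item A \emph{query} names two vertices and receives their current distance.
\end{itemize}
Fakcharoenphol and Rao~\cite{FR} supported both in $\Ot{n^{2/3}}$ time. They cut $G$ into pieces and store the distances between the boundary vertices of each piece, its \emph{dense distance graph}. An update recomputes one piece from scratch. Later work, such as~\cite{Klein,KMNS}, has improved only logarithmic factors.

Abboud and Dahlgaard~\cite{AD} showed that the exponent cannot go below $1/2$, and that the product of update and query time cannot be $O(n^{1-\eps})$, unless all-pairs shortest paths has a truly subcubic algorithm. Such an algorithm was recently announced~\cite{AV}. However, their reduction also applies to the following conjecture, and it then needs only updates that change a weight by one.

\begin{conjecture}[OMv~\cite{HKNS}]\label{conj}
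For no $\eps>0$ can one preprocess a Boolean $p\times p$ matrix in polynomial time and then multiply it by $p$ vectors, given one at a time, in total time $O(p^{3-\eps})$.
\end{conjecture}

Das, Probst Gutenberg and Wulff-Nilsen~\cite{DPW} achieved $\Ot{\sqrt n}$ time when the updates are known in advance, and online when weights only decrease. They ask whether a dense distance graph can be maintained online in sublinear time, and they identify increases as the obstacle. A decrease offers new paths through one known edge. An increase forces many pairs onto second-best paths, which may be anywhere. The survey in~\cite{KW} still lists $2/3$ as the best online exponent. Faster online algorithms are known for approximate distances in undirected graphs~\cite{FGPP}, and for string alignment grids with unit costs~\cite{CKM}.

\subsection{Our Results}

Throughout, weights are nonnegative integers that stay below a fixed polynomial in $n$. A \emph{unit update} changes one weight by $\pm1$. A plane graph is \emph{$k$-outerplanar} if $k$ rounds of deleting the vertices on the outer face leave nothing. All our algorithms are deterministic and online, and all time bounds are worst-case.

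\begin{theorem}\label{thm:main}
A $k$-outerplanar digraph on $n$ vertices, given with its embedding, can be preprocessed in time $nk\,2^{O(\sqrt{\log k})}\log n$ so that a unit update takes time $k\,2^{O(\sqrt{\log k})}\log n$ and an exact distance query takes time $k\polylog n$.
\end{theorem}

Under Conjecture~\ref{conj} the exponent of $k$ is optimal (Section~\ref{sec:tight}). The theorem assumes nothing about the ratios of the weights or the shape of shortest paths. For general planar graphs it has the following consequence.

\begin{corollary}\label{cor:hops}
For every planar digraph and every $h\ge1$ there is a data structure with preprocessing time $nh^{1+o(1)}\polylog n$ that handles unit updates and queries in time $h^{1+o(1)}\polylog n$. It never underestimates a distance, and it is exact whenever the queried pair has a shortest path with at most $h$ edges.
\end{corollary}

The hard instances of~\cite{AD} are grid graphs. For these we get near-linear preprocessing and a trade-off.

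\begin{theorem}\label{thm:grid}
Let $G$ be a directed subgraph of a rectangular grid with $n$ points, with edges in any of the four directions, and let $1\le\rho\le\sqrt n$. After $n^{1+o(1)}$ preprocessing time, unit updates take time $\rho\, n^{o(1)}$ and exact distance queries take time $\Ot{n/\rho}$.
\end{theorem}

The product of the two times is $n^{1+o(1)}$, as in the lower bound. If each update changes a weight by at most $\Delta\le n$, we get time $\sqrt{\Delta}\,n^{1/2+o(1)}$ per operation. This beats $n^{2/3}$ for $\Delta\le n^{1/3-\eps}$.

These results fall short of the full problem in two ways. The update time is linear in the size of the change, so deleting an edge is not cheap. Also, for $k$ well above $\sqrt n$, Theorem~\ref{thm:main} does not give square-root time for all pairs.

\subsection{Techniques and relations to dense distance graphs}

Like~\cite{FR,DPW}, we keep boundary distances for a hierarchy of pieces and answer queries by the Dijkstra variant of~\cite{FR}. The task is to update a piece with $N$ boundary vertices in time $N^{1+o(1)}$, given the changes in its two children.

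If every path crossed the common boundary once, this would be a $(\min,+)$-product of Monge matrices. We maintain such products with a tree of thresholds, in the spirit of the envelope trees of~\cite{OvL,KMNS}. Static algorithms for structured Monge products appear in~\cite{Tiskin,GGK}. In general, however, a path may cross the common boundary $\Omega(N)$ times.

We glue the boundary one short window at a time, as in block Gaussian elimination. For each window we replace the rest of the graph by a few artificial terminals. We call the result a \emph{lens}. It is again a Monge structure, its size is proportional to the window, and it is defined by only two rows and two columns of the outside. Hence we can recurse on it. Planar emulators for Monge matrices~\cite{CO} are a related static idea.

It remains to show that a small update stays small during all this gluing. We interpolate linearly between the old and new matrices, and read the derivative off a planar shortest path tree. The loss is a constant factor per level of recursion, however many windows there are.

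\section{A lens construction}\label{sec:lens}

Consider \emph{terminals} placed around a circle, each an \emph{entry} or an \emph{exit}. A \emph{chord} is a pair consisting of an entry and an exit, drawn as a straight segment.

\begin{definition}
A \emph{disk matrix} $D$ gives each chord an integer length such that
\begin{equation}\label{eq:monge}
D(s,y')-D(s,y)\ \le\ D(s',y')-D(s',y)
\end{equation}
whenever exits $y,y'$ and entries $s,s'$ appear in the cyclic order $y,y',s,s'$.
\end{definition}

Equivalently, two crossing chords can swap their exits at no extra total cost. Finite distances between boundary vertices of a digraph drawn in a disk have this property. It is preserved when we reverse the cyclic order, or reverse all chords.

\begin{definition}
A \emph{seam} $\Sigma$ is an arc of $2b$ consecutive terminals in which the $i$th and the $(2b+1-i)$th are of opposite kinds. We join each such pair by a \emph{link} of length $0$ from the exit to the entry. The links are drawn outside the circle without crossings. A \emph{walk} alternates between chords and links, and starts and ends with a chord. The \emph{closure} $D/\Sigma$ is the matrix of shortest walk lengths between the terminals outside $\Sigma$.
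\end{definition}

Chords inside a seam will always have nonnegative length, so the closure is well defined. It can be computed in stages, closing the innermost links first.

\begin{proposition}\label{prop:closure}
The closure $D/\Sigma$ is a disk matrix.
\end{proposition}
\begin{proof}
The terminals outside $\Sigma$ lie on the boundary of a larger disk that contains all chords and links. Two walks with interleaved endpoints therefore share a terminal or contain two crossing chords. In either case we can swap their suffixes at no extra cost.
\end{proof}

Now let $F$ be a disk matrix with a seam $W$ of $w$ links. Let $X$ and $Y$ be the entries and exits of $W$, ordered along $W$. The other terminals are \emph{far}. A far entry $s$ and a far exit $t$ form a \emph{forward pair} if $s,W,t$ appear in this cyclic order. All other far pairs become forward when the cyclic order is reversed, so it suffices to treat forward pairs. Assume that there is one.

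Let $l$ be the last far entry before $W$, and $r$ the first far entry after $W$. Let $l'$ and $r'$ be the corresponding far exits. For a forward pair $(s,t)$ the cyclic order is $s,l,W,r',t$, where possibly $s=l$ or $t=r'$.

\begin{definition}\label{def:lens}
The \emph{lens} of $F$ at $W$ is a matrix $L$ on $4w$ terminals. In cyclic order, these are a new entry $u^-$ for each $u\in Y$ in decreasing order of $u$, then $W$, and then a new exit $v^+$ for each $v\in X$ in decreasing order of $v$. For $x\in X$ and $y\in Y$ put $L(x,y)=F(x,y)$ and
\begin{align*}
L(u^-,y)&=F(l,\max(u,y))-F(l,u)+F(r,\min(u,y))-F(r,u),\\
L(x,v^+)&=F(\min(x,v),r')-F(v,r')+F(\max(x,v),l')-F(v,l'),\\
L(u^-,v^+)&=F(l,r')-F(l,u)-F(v,r').
\end{align*}
\end{definition}

\begin{proposition}\label{prop:lens}
The lens is a disk matrix. If $Z(u,v)=(L/W)(u^-,v^+)$, then every forward pair satisfies
\begin{equation}\label{eq:formula}
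(F/W)(s,t)=\min\Big\{F(s,t),\ \min_{u\in Y,\,v\in X}\big(F(s,u)+Z(u,v)+F(v,t)\big)\Big\}.
\end{equation}
\end{proposition}
\begin{proof}
For $y<y'$ in $Y$, call $F(s,y')-F(s,y)$ the \emph{slope} of $s$ on $[y,y']$. By~\eqref{eq:monge}, the slope of every far entry is at least that of $r$ and at most that of $l$. This and the symmetric statement for columns give
\begin{equation}\label{eq:max}
L(u^-,y)=\max_{s\text{ far}}\big(F(s,y)-F(s,u)\big),\qquad
L(x,v^+)=\max_{t\text{ far}}\big(F(x,t)-F(v,t)\big).
\end{equation}

We check~\eqref{eq:monge} for $L$ according to how many of the four terminals are new. Reversing both the chords and the cyclic order exchanges new entries with new exits. Hence the following cases suffice.
\begin{enumerate}
\item \emph{No new terminal.} The inequality is inherited from $F$.
\item \emph{One new entry, no new exit.} Between consecutive elements of $Y$, the row of $u^-$ has the slope of $r$ to the left of $u$, and that of $l$ to the right. So its slope on any $[y,y']$ lies between those of $r$ and $l$. An entry of $X$ to the right of $y'$ has slope at most that of $r$. An entry of $X$ to the left of $y$ has slope at least that of $l$. These are the required inequalities.
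\item \emph{Two new entries, no new exit.} By the same description, the slopes of $u^-$ do not increase with $u$, as required.
\item \emph{One new entry, one new exit.} A crossing occurs only in the order $u^-,x,y,v^+$. Then~\eqref{eq:max}, followed by~\eqref{eq:monge} for the order $l,x,y,r'$, gives
\begin{align*}
L(u^-,y)+L(x,v^+)&\ge F(l,y)+F(x,r')-F(l,u)-F(v,r')\\
&\ge L(u^-,v^+)+L(x,y).
\end{align*}
\item \emph{Two new entries, one new exit.} We need $L(u^-,y)+F(l,u)$ to be nondecreasing in $u$. It equals $\max_{s\text{ far}}\big(F(s,y)+F(l,u)-F(s,u)\big)$, and each term is nondecreasing in $u$.
\item \emph{Four new terminals.} Equality holds.
\end{enumerate}

We turn to~\eqref{eq:formula}. Suppose a walk from $s$ to $t$ uses a link. Let $(s,u)$ be its first chord and $(v,t)$ its last. Since $L(u^-,u)=L(v,v^+)=0$, its length is at least $F(s,u)+Z(u,v)+F(v,t)$. So the right side is at most the left side.

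Conversely, take a lens walk from $u^-$ to $v^+$, and add $F(s,u)+F(v,t)$ to its length. Suppose it uses a link, starting with $(u^-,y)$ and ending with $(x,v^+)$. By~\eqref{eq:max}, replacing these chords by $(s,y)$ and $(x,t)$ gives a walk of $F$ that is no longer than this sum. Otherwise it is the single chord $(u^-,v^+)$. Two applications of~\eqref{eq:monge} then give
\[
F(s,t)-F(s,u)-F(v,t)\le F(l,t)-F(l,u)-F(v,t)\le L(u^-,v^+).\qedhere
\]
\end{proof}

\section{Small updates stay small}\label{sec:stable}

The \emph{norm} of a sequence $f_1,\dots,f_q$ is $\max_i|f_i|+\sum_{i=1}^q|f_{i+1}-f_i|$, where $f_{q+1}=f_1$. It is unchanged by rotation and reversal, and it does not grow when we pass to a subsequence. An integer sequence of norm at most $R$ has $O(R)$ runs of equal values, and we store it as its list of runs. A \emph{chain} in a matrix is a sequence of cells whose row indices are weakly monotone and whose column indices are weakly monotone, each in either direction.

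\begin{definition}\label{def:instance}
An \emph{instance} is a disk matrix $D$ whose terminals form three consecutive arcs: \emph{virtual entries}, \emph{real terminals}, and \emph{virtual exits}. The virtual arcs may be empty. The real terminals are distinct boundary vertices, in the same order, of a digraph $H$ drawn in a disk with nonnegative integer weights. Between real terminals, $D$ equals the distance in $H$.

For $R\ge1$, an \emph{$R$-update} replaces $D$ by an instance $D'=D+E$ as follows. One edge $e$ of $H$ changes its weight by $\pm1$. In each of the three blocks of $E$ that involve a virtual terminal, the values along every chain have norm at most $R$.
\end{definition}

The graph $H$ is used only in the analysis.

\begin{proposition}\label{prop:stable}
Let $\Sigma$ be a seam, possibly empty, of real terminals. Under an $R$-update, every row and every column of $D'/\Sigma-D/\Sigma$ has norm $O(R)$. The constant does not depend on $\Sigma$.
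\end{proposition}
\begin{proof}
By symmetry it suffices to treat the row of one entry $s$.

For $\tau\in[0,1]$ let $D_\tau=D+\tau E$. This matrix satisfies~\eqref{eq:monge}. Give $e$ the correspondingly interpolated weight. A distance in $H$ is then $\min(\alpha\pm\tau,\beta)$, where $\alpha$ and $\beta$ are integers or infinite. This function is linear on $[0,1]$, so $D_\tau$ is the distance in $H$ between real terminals. Call a chord between real terminals \emph{marked} if $E$ is nonzero on it. For $0<\tau<1$, a chord is marked exactly when some shortest path for it uses $e$. All marked chords have the same value $\pm1$ in $E$.

Each $(D_\tau/\Sigma)(s,t)$ is piecewise linear in $\tau$. Except at finitely many $\tau$, its derivative is the sum of $E$ along any shortest walk. Fix such a $\tau\in(0,1)$. We show that the derivatives, as a sequence in $t$, have norm $O(R)$. Integrating over $\tau$ then proves the claim.

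\emph{A planar tree.} Give the $j$th link the length $\eta2^j$, where $\eta>0$ is so small that it only breaks ties. Let $d$ be the resulting distance from $s$. Every exit has a unique optimal preceding entry, its \emph{parent}. Indeed, two shortest walks to the same exit use the same set of links. Suppose they ended with different entries $x$ and $x'$. Then neither is $s$, and each lies on the shortest walk to the other. This gives $d(x)<d(x')<d(x)$, which is impossible.

So the shortest walks form a tree. If two tree chords $(x,y)$ and $(x',y')$ satisfy
\begin{equation}\label{eq:swap}
D_\tau(x,y')+D_\tau(x',y)\le D_\tau(x,y)+D_\tau(x',y'),
\end{equation}
then $x$ is also an optimal entry for $y'$, and so $x=x'$. In particular no two tree chords cross, and the tree is plane. Its depth-first order visits the exits outside $\Sigma$ in their cyclic order starting from $s$. We split the sum of $E$ on the path to $t$ into three parts.

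\emph{The first chord, if $s$ is virtual.} As $t$ advances, the first exit on its path advances monotonically. So these chords form two chains, one to real exits and one to virtual exits. Their contribution has norm $O(R)$.

\emph{A last chord from a real entry to a virtual exit.} Since tree chords do not cross, the virtual exits with a real parent are consecutive, and their parents move monotonically. These chords form a chain and contribute norm $O(R)$.

\emph{Marked chords.} Shortest paths for two marked chords meet at $e$, so the chords satisfy~\eqref{eq:swap}. Hence all marked tree chords leave the same entry $x$.

Let $y_1,y_2,y_3$ be real exits in this order starting from $x$, with $(x,y_1)$ and $(x,y_3)$ marked. In $H$, the portions of their shortest paths after $e$ connect $y_1$ to $y_3$ and separate $x$ from $y_2$. A shortest path from $x$ to $y_2$ meets one of these portions, so it can be rerouted through $e$. Thus $(x,y_2)$ is marked.

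The marked children of $x$ are therefore consecutive among its real children. Its virtual children are consecutive too, so the marked children form at most two groups. The exits below each group form an interval. This part has norm $O(1)$.
\end{proof}

\begin{corollary}\label{cor:lens}
Let $F=D/\Sigma$ as above, and let $W$ be a seam of $F$ consisting of real terminals. Under an $R$-update of $D$:
\begin{enumerate}
\item the lens of $F$ at $W$, with $W$ as its real terminals, is an instance that undergoes an $O(R)$-update;
\item every row of the change of $T(s,v)=\min_{u\in Y}\big(F(s,u)+Z(u,v)\big)$ has norm $O(R)$.
\end{enumerate}
\end{corollary}
\begin{proof}
On $W$, the matrix $F$ gives the distances in $H$ with the links of $\Sigma$ added as edges. This graph is drawn in a disk with $W$ on its boundary. Along a chain, each argument in Definition~\ref{def:lens}, such as $\max(u,y)$, runs through at most two monotone sequences. Each term is read from one fixed row or column of $F$. So Proposition~\ref{prop:stable} gives the first claim.

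For the second, fix a far entry $s$. Replace all new entries of the lens by one virtual entry with the row $\min_u\big(F(s,u)+L(u^-,\cdot)\big)$. Each inequality~\eqref{eq:monge} involving this row bounds a difference of two of its values. That bound holds for every $u^-$, and it survives adding constants and taking minima. So the result is an instance.

By~\eqref{eq:max}, the new row equals $F(s,y)$ at $y\in Y$. At $v^+$ it equals $\kappa-F(v,r')$, where
\[
\kappa=F(l,r')+\min_u\big(F(s,u)-F(l,u)\big)
\]
changes by $O(R)$. So this instance undergoes an $O(R)$-update. The only row of its closure is $T(s,\cdot)$, and Proposition~\ref{prop:stable} applies.
\end{proof}

\section{Maintaining a closure}\label{sec:closure}

We \emph{maintain} a matrix by storing each row in a tree that supports adding a constant to an interval and reading an entry in logarithmic time. After each update we also report the runs of every row and every column of its change. Old entries remain readable until the update ends, for instance by keeping a second copy. In this section $\tilde O$ hides powers of $\log N$.

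\begin{theorem}\label{thm:closure}
Let $D$ be a maintained instance with $N$ terminals, and let $\Sigma$ be a seam of real terminals. After $N^22^{O(\sqrt{\log N})}$ preprocessing time, $D/\Sigma$ can be maintained in time $N2^{O(\sqrt{\log N})}$ per $1$-update.
\end{theorem}

\begin{attempt}
Split $\Sigma$ into $m$ nested windows and close them one after another. Closing a window $W$ amounts to multiplying three matrices: from far entries to $W$, from $W$ to $W$ using its links, and from $W$ to far exits. The middle matrix is not Monge, because the terminals of $W$ no longer lie on a common face. We could keep all far terminals and recurse, but then each of the $m$ subproblems would have dimension about $N$.\hfill$\Diamond$
\end{attempt}

The lens repairs both defects. In~\eqref{eq:formula} the middle matrix $Z$ is Monge, and it comes from a problem of dimension $O(N/m)$. We first show how to maintain such products.

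\subsection{Monge products}

Integer functions $f_0,\dots,f_q$ on an interval form an \emph{ordered family} if the differences $f_i-f_j$, for $i<j$, are all nondecreasing or all nonincreasing. For any split of the indices into a prefix and a suffix, the difference of the two minima is then monotone. Adding constants to the functions preserves all this. We call a rectangular matrix \emph{Monge} if its rows, or equivalently its columns, form an ordered family. The $(\min,+)$-product of two Monge matrices is Monge.

\begin{lemma}\label{lem:product}
Let $A,B$ be maintained Monge matrices with dimensions at most $N$. After $\Ot{N^2}$ preprocessing time, we can return $\min_{u\in I}\big(A(s,u)+B(u,t)\big)$ for any $s,t$ and any interval $I$ in $\Ot{1}$ time. The structure can be updated in $\Ot{NR}$ time when $A$ changes by norm at most $R$ in each row, or $B$ changes by norm at most $R$ in each column, provided they remain Monge.
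\end{lemma}
\begin{proof}
Build a balanced binary tree on the inner indices. For an internal node $U$, let $g_U(s,t)$ be the minimum over its left child minus the minimum over its right child. This is monotone in $s$ and in $t$.

For each $U$ and each $s$, store a threshold in $t$ that describes where $g_U(s,t)\le0$. For each $U$ and each $t$, store the analogous threshold in $s$. Every threshold carries the time at which it was computed. To decide whether $g_U(s,t)\le0$, consult the more recent of the two thresholds for $s$ and for $t$. We find the minimum over a node by descending to a leaf, and an interval is a union of $O(\log N)$ nodes. If the structure is correct below $U$, a threshold at $U$ can be computed by binary search in $\Ot{1}$ time.

When $A$ changes, recompute bottom-up the threshold of each pair $(U,s)$ for which the change in row $s$ is not constant on $U$. There are $O(R\log N)$ such nodes per row. Treat columns in the same way when $B$ changes. A change that is constant on $U$ cancels in $g_U$. So whenever $g_U(s,t)$ changes, one of its two thresholds is recomputed, and the more recent one is always correct.
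\end{proof}

The next two lemmas find the change in a product.

\begin{lemma}\label{lem:offset}
Suppose an oracle returns $\min_{i\in I}f_i(t)$ for an ordered family, any index interval $I$, and any point $t$ of a domain of size at most $N$. Given the runs of an integer sequence $a$ of norm at most $R$, the function
\[
t\mapsto\min_i\big(f_i(t)+a_i\big)-\min_i f_i(t)
\]
has $O(R)$ runs. They can be found with $\Ot{R^2}$ time and oracle calls.
\end{lemma}
\begin{proof}
Write $a$ as a constant plus at most $R$ terms, each of which adds $\pm1$ to a suffix of the indices. Apply these terms one at a time. A term replaces $\min(P,Q)$ by $\min(P,Q\pm1)$, where $P$ and $Q$ are the current minima over the prefix and the suffix. Since $P-Q$ is monotone in $t$, the resulting change is monotone and takes at most two values. Binary search finds its threshold. Each evaluation of $P$ or $Q$ takes $O(R)$ oracle calls.
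\end{proof}

\begin{lemma}\label{lem:sweep}
Let $E=E_1+E_2$ have dimensions at most $N$. Suppose $E_1$ is given by at most $S$ runs per row, and $E_2$ by at most $S$ runs per column. If every row of $E$ has at most $S$ runs, these runs can be listed in $\Ot{NS}$ time. The same holds for the columns of $E$.
\end{lemma}
\begin{proof}
Sweep through the rows. Keep the current row of $E_2$ and a search tree of the positions where its adjacent values differ. This takes $O(NS)$ point changes in total. Each row of $E_2=E-E_1$ has at most $2S$ runs, so we can read it off and add the row of $E_1$. For columns, transpose and exchange $E_1$ with $E_2$.
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Fix $m=\max(64,2^{\lceil\sqrt{\log N}\rceil})$ for the whole recursion. Consider an instance with $M$ terminals that undergoes $R$-updates. If $M\le m$, recompute its closure from scratch in $O(m^3)$ time.

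Otherwise split its seam, from the inside out, into at most $m$ windows of at most $\lceil M/m\rceil$ links each. Maintain the closure after each window. By Proposition~\ref{prop:stable}, all these matrices change by norm $O(R)$ in each row and column. The bound comes directly from the instance, so it does not grow from one window to the next.

Let $F$ be one of these matrices and $W$ the next window. Suppose $F$ has just changed to $F'$. We describe how to update the forward pairs of $F/W$. The other pairs use a second copy of the construction with the cyclic order reversed. We order far terminals cyclically, starting after $W$.

\emph{The lens.} Maintain the lens using Definition~\ref{def:lens}, and maintain its closure $Z$ recursively. The lens has at most $8M/m$ terminals. By Corollary~\ref{cor:lens} it undergoes an $O(R)$-update. The runs of its change follow from those of $F'-F$ in $\Ot{MR}$ time. By Propositions~\ref{prop:closure} and~\ref{prop:lens}, $Z$ is Monge.

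\emph{The first product.} Keep the structure of Lemma~\ref{lem:product} for $T(s,v)=\min_u\big(F(s,u)+Z(u,v)\big)$. Apply Lemma~\ref{lem:offset} to each row, with the changes of $F(s,u)$ as offsets, and then replace the first factor. Next apply Lemma~\ref{lem:offset} to each column, with the changes of $Z(u,v)$ as offsets, and then replace the second factor. This expresses $T'-T$ as in Lemma~\ref{lem:sweep}. Its rows have norm $O(R)$ by Corollary~\ref{cor:lens}, so we can list their runs and update the stored copy of $T$. Only the row runs of $T'-T$ are needed below.

\emph{The second product.} By~\eqref{eq:formula}, the old value of a forward pair is
\[
\min\Big\{F(s,t),\ \min_{v\in X}\big(T(s,v)+F(v,t)\big)\Big\}.
\]
Keep the structure of Lemma~\ref{lem:product} for the inner minimum. We treat $F(s,t)$ as one more function, placed before those indexed by $X$.

First fix $s$. The exits $t$ that form forward pairs with $s$ are an interval. On it, $F(s,\cdot)$ followed by the functions $T(s,v)+F(v,\cdot)$ is an ordered family, by~\eqref{eq:monge}. Split the interval into the $O(R)$ runs of $(F'-F)(s,\cdot)$. On each part apply Lemma~\ref{lem:offset}, with the changes of $F(s,t)$ and $T(s,v)$ as offsets. This gives $O(R^2)$ runs per row for the change to
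\[
\min\Big\{F'(s,t),\ \min_{v\in X}\big(T'(s,v)+F(v,t)\big)\Big\}.
\]
Replace the first factor by $T'$.

Now fix $t$. The entries $s$ that form forward pairs with $t$ are an interval. We claim that on it, $F'(\cdot,t)$ followed by the functions $T'(\cdot,v)+F(v,t)$ is an ordered family. By~\eqref{eq:monge}, $F'(s,t)-F'(s,u)$ is nondecreasing in $s$ for each $u\in Y$. Hence so is $F'(s,t)-T'(s,v)$. Also by~\eqref{eq:monge}, $F'(s,u)$ and $Z'(u,v)$ are both supermodular. After reversing the order of $u$ they are both submodular, so their $(\min,+)$-product $T'$ is submodular. That is, $T'(s,v)-T'(s,v')$ is nondecreasing in $s$ for $v<v'$. This proves the claim. Apply Lemma~\ref{lem:offset} with the changes of $F(v,t)$ as offsets, and then replace the second factor.

Combining both cyclic orders, we have the change of $F/W$ as a sum of two matrices. One has $O(R^2)$ runs per row, and the other has $O(R)$ runs per column. Proposition~\ref{prop:stable} and Lemma~\ref{lem:sweep} give the runs of its rows and columns.

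\emph{Running time.} Apart from the recursive calls, a window costs $\Ot{MR^3}$. At depth $j$ there are at most $(2m)^j$ instances. Each has at most $(8/m)^jN$ terminals, and $R\le c^j$ for an absolute constant $c$. The depth is $d=O(\log N/\log m)=O(\sqrt{\log N})$. The work at depth $j$ outside the base cases is
\[
(2m)^j\cdot m\cdot\Ot{(8/m)^jN\,c^{3j}}=\Ot{mN(16c^3)^j}.
\]
Each base case at depth $j\ge1$ has a parent with more than $m$ terminals, so there are $O(16^jN)$ of them. The total is $\Ot{m^3N\,2^{O(d)}}=N2^{O(\sqrt{\log N})}$.

Initializing a window takes $\Ot{M^2}$ time outside the recursion, which sums to the stated bound. The largest absolute value of an entry grows by a constant factor per level, so all numbers have $O(\log N)$ more bits than the input.
\end{proof}

\section{Dynamic distances in planar graphs}\label{sec:planar}

Queries use the following known result.

\begin{lemma}[\cite{FR,KMNS}; see~\cite{DPW} for implicitly stored matrices]\label{lem:fr}
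Let a digraph with nonnegative weights consist of disk matrices with $M$ terminals in total, each viewed as a complete bipartite digraph, and $O(M)$ further vertices and edges. If matrix entries can be read in $O(\log M)$ time, the distances from one vertex can be computed in $M\polylog M$ time.
\end{lemma}

No preprocessing is needed, since the range minimum structures of~\cite{KMNS} can be built within this time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the underlying undirected graph is simple and connected and has an edge. Call a weight \emph{heavy} if it exceeds every possible length of a simple path of $G$. An answer that is heavy will mean $\infty$.

\emph{Tiles.} Take the barycentric subdivision of the embedding. Each of its $O(n)$ triangles has as corners a vertex $v$, the midpoint of an edge, and the center of a face. Turn each triangle into a \emph{tile} with a central node, and with an entry and an exit on each side, in this clockwise order. Each entry has an edge of weight $0$ to the center, and the center has an edge to each exit. Adjacent tiles are joined by two links across their common side.

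The edges to the exits on the two sides containing $v$ have weight $0$. The third side leads to a tile of the other endpoint $v'$ of the edge. For each undirected edge choose one of its two sides. There, the edge to the third exit gets the weight of $v\to v'$, if $G$ has that edge. All remaining weights are heavy. The centers belonging to one vertex are at distance $0$ from each other, so this network preserves the distances of $G$. Each edge of $G$ corresponds to one edge in one tile.

\emph{Pieces.} We use a spanning tree and its dual tree, as in~\cite{LT}. Since $G$ is $k$-outerplanar, the subdivision has a spanning tree of depth $O(k)$, rooted at the center of the outer face. Cutting the sphere along this tree gives a triangulated polygon whose boundary follows the Euler tour of the tree. The triangles form a dual tree of maximum degree three.

A topology tree~\cite{Fred} on the dual tree is a hierarchy of connected clusters of depth $O(\log n)$. Each cluster has at most three diagonals on its boundary, and is a single triangle or the union of two clusters that share a diagonal. The rest of its boundary consists of at most three segments of the Euler tour.

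The \emph{piece} of a cluster consists of its tiles, the links across its inner diagonals, and the links across each tree edge whose two sides lie in the same one of these segments. The latter links are nested and cover no unlinked side. So the piece is drawn in a disk with its unlinked terminals on the boundary. The unlinked sides of a segment form a path in the spanning tree, so a piece has $O(k)$ unlinked terminals. Pieces are strongly connected. We maintain the disk matrix of every piece except the root.

\emph{Merging.} Let two child pieces have matrices $D_1$ and $D_2$. First link them across their common diagonal only. Distances within one child do not change, because a detour through the other child leaves and returns at the same center. A distance from the first child to the second is $D_1(s,p)+D_2(q,t)$, where $p\to q$ is the link in that direction. The opposite direction is symmetric. So this joined matrix can be maintained in $\Ot{k}$ time per update.

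At each endpoint of the diagonal, two tree paths may now be concatenated. Their repeated edges are a suffix of one and a prefix of the other, so the corresponding terminals form a seam. Closing these at most two seams in turn gives the parent piece. Both closures are instances in which all terminals are real. A unit update of $G$ inside the piece is a $1$-update of each, and Theorem~\ref{thm:closure} applies.

An update affects $O(\log n)$ pieces, which gives the update time. A cluster of $z$ triangles involves $O(\min(k,z))$ terminals. Summing the squares over all clusters gives $O(nk\log n)$, which gives the preprocessing time.

\emph{Queries.} Choose a tile for each of the two query vertices. Take these tiles and all maximal clusters that contain neither. These $O(\log n)$ clusters partition the triangles. The two tiles, the matrices of the other clusters, and the remaining links preserve the distance between the two centers. They have $O(k\log n)$ terminals, so Lemma~\ref{lem:fr} answers the query.
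\end{proof}

\subsection{Paths with few edges}

\begin{proof}[Proof of Corollary~\ref{cor:hops}]
We use Baker's layering~\cite{Baker}. Number each vertex by the round in which repeated deletion of the outer face removes it. The numbers of adjacent vertices differ by at most one. For each $i\ge0$, apply Theorem~\ref{thm:main} to the subgraph induced by the numbers $ih,\dots,(i+2)h$, which is $O(h)$-outerplanar. Each vertex and each edge lies in at most three of these subgraphs. Every path with at most $h$ edges lies in one of them. A query returns the smallest answer among the subgraphs containing both vertices, or $\infty$ if there is none.
\end{proof}

\subsection{Trade-offs}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Make each grid point a square tile, with terminals only on sides that face another tile. Give missing edges a heavy weight. Recursively halve the longer side of the grid. Each resulting rectangle has bounded aspect ratio or spans the short dimension of the grid. So its number of terminals is at most proportional to its shorter side.

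Maintain the matrices of all rectangles with both sides at most $\rho$. To merge two of them, first link the two tiles at one end of their common boundary, as in the preceding proof of Theorem~\ref{thm:main}. The rest of the common boundary is then a seam. By Theorem~\ref{thm:closure}, an update costs $\rho\,n^{o(1)}$ and preprocessing costs $n^{1+o(1)}$.

A query uses the tiles of its two vertices and the maximal maintained rectangles that contain neither. These have $O(n/\rho+\rho)=O(n/\rho)$ terminals in total, and Lemma~\ref{lem:fr} applies.
\end{proof}

For changes of size at most $\Delta$, perform up to $\Delta$ unit updates and take $\rho=\lceil\sqrt{n/\Delta}\rceil$, rounded down if it exceeds $\sqrt n$.

\section{Tightness and remaining cases}\label{sec:tight}

The reduction in~\cite[Section~3]{AD} stores a $p\times p$ matrix in an $O(p)$-outerplanar grid graph with $O(p^2)$ vertices. It computes the $(\min,+)$-product of this matrix with a vector using $p$ updates and $p$ queries. Each update sets the weight of an edge to a fixed offset plus one coordinate of the vector.

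Apply it to matrices and vectors with entries in $\{0,1\}$, where $0$ stands for true, and set its scaling parameter $X$ to $2$. A Boolean product is true exactly where the $(\min,+)$-product is $0$, and every update changes a weight by at most one. So polynomial preprocessing together with time $O(k^{1-\eps}\polylog n)$ per operation in Theorem~\ref{thm:main} would refute Conjecture~\ref{conj}. The rectangular version of the reduction~\cite[Section~3.1]{AD}, applied in the same way, matches the trade-off of Theorem~\ref{thm:grid}.

Each of our two restrictions enters at one place. Small changes are needed in Proposition~\ref{prop:stable}: one large increase can alter every slope of the rows $l$ and $r$, and with them the whole lens. Outerplanarity is needed to make all pieces disks with short boundaries. In a long, thin cylinder the natural pieces are annuli, around which shortest paths can wind many times. We leave both extensions open.

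\end{document}
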